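\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tmin}{T_{{\rm min}}}

\title{Contact forms with large systolic ratio via long Reeb tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The systolic ratio of a contact form on a closed $(2n+1)$-manifold compares the
$(n+1)$th power of the shortest Reeb period with the contact volume. By theorems of
Abbondandolo, Bramham, Hryniewicz and Salom\~ao in dimension three and of Sa\u glam in
higher dimensions, it is unbounded on the contact forms defining any given contact
structure. We give a short proof that treats all dimensions at once and needs no open
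books. A generic Reeb flow is filled, up to small volume, by disjoint and arbitrarily
long flow tubes. Dividing the contact form by one fixed bump function, rescaled to each
tube, removes most of the volume and leaves the short closed orbits unchanged.
\end{abstract}

\maketitle

\section{Introduction}
A systolic inequality bounds the length of a shortest closed geodesic by the volume of
the ambient space. The first examples are due to Loewner and Pu. Gromov proved such an
inequality on all essential manifolds \cite{Gromov}, and Croke proved one on the
two-sphere \cite{Croke}. Since geodesic flows are Reeb flows, the question can also be
posed in contact geometry, see \cite{APB}.

Let $V$ be a closed manifold of dimension $2n+1\geq 3$ and let $\xi$ be a co-orientable
contact structure on $V$. A \emph{contact form on $(V,\xi)$} is a $1$-form $\alpha$ with
$\ker\alpha=\xi$. Its \emph{Reeb vector field} $R_\alpha$ is determined by
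$\imath_{R_\alpha}d\alpha=0$ and $\alpha(R_\alpha)=1$. We write $\vol(A,\alpha)$ for the
measure of a Borel set $A\subset V$ with respect to the volume form
$\alpha\wedge(d\alpha)^n$; this measure is invariant under the Reeb flow. If $R_\alpha$
has a closed orbit, we denote the smallest period by $\Tmin(V,\alpha)>0$, and the
\emph{systolic ratio} is
$$\rho(V,\alpha):=\frac{\Tmin(V,\alpha)^{n+1}}{\vol(V,\alpha)}.$$

Zoll contact forms are local maximizers of $\rho$ \cite{3sphere,AB}, but there is no
global bound. Abbondandolo, Bramham, Hryniewicz and Salom\~ao showed that $\rho$ is
unbounded on the tight three-sphere \cite{3sphere}, and then on every closed contact
three-manifold \cite{dim3}. Sa\u glam extended this to all dimensions \cite{Sag18}. In
\cite{dim3} and \cite{Sag18}, Giroux's open books \cite{Giroux} are used to make the Reeb
flow periodic on most of $V$, and the periodic part is then filled with solid torus plugs
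of small volume. These plugs were recently adapted to Bott-integrable flows in dimension
three \cite{GHS}. The simplest earlier proof that we know of is Sa\u glam's second one
\cite{Sag20}. It needs no plugs in dimension five and above, but it still uses Giroux's
existence theorem, Liouville open books, and an induction on the dimension whose base
case is \cite{dim3}.

The purpose of this note is to prove directly that $\rho$ is unbounded on every
$(V,\xi)$, see Theorem \ref{main}. Instead of making the flow periodic, we start with a
flow that is almost nowhere periodic, as a generic one is. The proof then has two steps.
In Section 2 we remove most of the volume of a flow tube by dividing $\alpha$ by a bump
function. This speeds up the passage through the tube by a factor of at most $M$, where
$M$ \emph{depends neither on the length nor on the radius of the tube}. In Section 3 we
fill most of $V$ with disjoint tubes that are much longer than $M$. An orbit that meets
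one of them must cross it, so no short closed orbit is created. The two steps are
combined in Section 4. The argument gives more than the unboundedness of $\rho$: the
volume of any nondegenerate contact form can be made arbitrarily small without changing
its closed orbits up to a prescribed period, see Proposition \ref{collapse}. On the other
hand, it does not produce the global hypersurfaces of section found in
\cite{Sag18,Sag20}.

Two ideas are borrowed. Removing volume by radial hamiltonians on many small balls is the
mechanism inside the plug of \cite{3sphere}, extended to all dimensions in \cite{Sag18}.
There an auxiliary rotation permutes the balls and keeps the orbits from closing early;
here the given flow does this by itself. The filling by long tubes is a smooth version of
the Kakutani--Rokhlin towers of ergodic theory, see \cite{Kakutani} and, for flows,
\cite{Lind}. We prove both steps in full. Apart from textbook facts, the only result we
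quote is the genericity of nondegenerate contact forms, Theorem \ref{generic}.

\section{Radial contact hamiltonians on a tube}
In this section we construct the local modification. On $\R\times\R^{2n}$, with
coordinates $(t,z)$ and $z=(x_1,y_1,\dots,x_n,y_n)$, we put
$$\lambda=\frac12\sum_{i=1}^n(x_i\,dy_i-y_i\,dx_i),\qquad \omega=d\lambda,\qquad
\alpha_0=dt+\lambda.$$
The contact form $\alpha_0$ has Reeb vector field $\partial_t$ and volume form
$dt\wedge\omega^n$. Let $B_r(c)\subset\R^{2n}$ be the closed ball with center $c$ and
radius $r$, and let $B_r=B_r(0)$.

A \emph{tube of length $\ell$} in $(V,\alpha)$ is the image $Z$ of an embedding
$$\Psi:[0,\ell]\times B_r\rightarrow V\quad\textrm{with}\quad\Psi^*\alpha=\alpha_0.$$
The radius $r>0$ is arbitrary. We use $\Psi$ to regard $(t,z)$ as coordinates on $Z$.

\begin{lem}\label{plug}
For every $\delta\in(0,1)$ there is a constant $M\geq1$, depending only on $\delta$ and
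$n$, such that every tube $Z$ of any length $\ell$ carries a smooth function
$H:Z\rightarrow[1,\infty)$ with the following properties.
\begin{enumerate}[label=\textrm{(p\arabic*)}]
\item\label{p1} $H=1$ near $\partial Z$.
\item\label{p2} $\vol(Z,\alpha/H)\leq 2\delta\,\vol(Z,\alpha)$.
\item\label{p3} If a contact form on $V$ equals $\alpha/H$ on $Z$, then each of its
closed Reeb orbits that meets $Z$ has period at least $\ell/M$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix smooth functions $\chi,\psi:[0,1]\rightarrow[0,1]$ such that $\chi$ vanishes near $0$
and $1$, $\psi$ is non-increasing and vanishes near $1$, and $\chi(t)\psi(|z|^2)=1$ on
all but a fraction $\delta$ of the volume of $[0,1]\times B_1$. On
$Z\cong[0,\ell]\times B_r$ we define
$$H(t,z):=1+\frac1\delta\,\chi(t/\ell)\,\psi(s),\qquad s:=|z|^2/r^2.$$
Then \ref{p1} holds. The volume form of $\alpha_0/H$ is $H^{-(n+1)}dt\wedge\omega^n$. The
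factor $H^{-(n+1)}$ is at most $1$ everywhere, and it is at most $\delta$ on all but a
fraction $\delta$ of $Z$. This gives \ref{p2}.

Let $X$ be the Reeb vector field of $\alpha_0/H$, so that $\alpha_0(X)=H$. The radial
vector field $Y=\frac12\sum_i(x_i\partial_{x_i}+y_i\partial_{y_i})$ satisfies
$\imath_Y\omega=\lambda$, $\alpha_0(Y)=0$ and $ds(Y)=s$. The $2$-form
$H^2\,d(\alpha_0/H)=H\omega-dH\wedge\alpha_0$ vanishes on the pair $(Y,X)$, which means
that
$$H\,\lambda(X)-dH(Y)\,H=0.$$
Therefore
$$dt(X)=\alpha_0(X)-\lambda(X)=H-dH(Y)
=1+\frac1\delta\,\chi(t/\ell)\big(\psi(s)-s\psi'(s)\big).$$
Since $\psi'\leq0$ and $s\in[0,1]$, we obtain
\begin{equation}\label{speed}
1\leq dt(X)\leq M:=1+\frac{1+\max|\psi'|}{\delta},
\end{equation}
and $M$ involves neither $\ell$ nor $r$.

Near $\partial Z$ we have $X=\partial_t$, so no orbit crosses the side
$[0,\ell]\times\partial B_r$. By (\ref{speed}), an orbit that meets $Z$ thus contains an
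arc in $Z$ along which $t$ increases strictly from $0$ to $\ell$, and it takes time at
least $\ell/M$ to run through this arc. The arc is injective, so \ref{p3} follows.
\end{proof}

\section{Filling a contact manifold with long tubes}
In this section we find the tubes to which Lemma \ref{plug} will be applied. We call a
contact form \emph{aperiodic} if the union of its closed Reeb orbits has measure zero.
For a Borel set $E\subset\R^{2n}$ we write $|E|=\int_E\omega^n$.

\begin{lem}\label{towers}
Let $\alpha$ be an aperiodic contact form on $V$, and let $L>0$ and $\delta\in(0,1)$.
Then there are finitely many pairwise disjoint tubes in $(V,\alpha)$, each of length at
least $L$, whose total volume exceeds $(1-\delta)\vol(V,\alpha)$.
\end{lem}

\begin{proof}
Let $\phi^t$ be the Reeb flow. Fix an integer $N\geq L+1$ with
$\frac{N-1}{N+1}>1-\delta$.

\smallskip
\emph{Step 1: transversals with long return time.}
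Let $p\in V$ be a point that is not on a closed orbit. By Darboux's theorem
\cite[Theorem 2.5.1]{Geiges}, there are coordinates centered at $p$ in which
$\alpha=\alpha_0$. Let $D$ be an open ball of radius less than $1$ about $p$ in the slice
$\{t=0\}$. We view $D$ as a subset both of $V$ and of $\R^{2n}$. Since the flow preserves
$\alpha$, the map
$$\Phi:\R\times D\rightarrow V,\qquad\Phi(t,z)=\phi^t(z),$$
satisfies $\Phi^*\alpha=\alpha_0$. In particular it is a volume preserving local
diffeomorphism, and its image $S$ is open and invariant.

If $D$ is small enough, then no point of $D$ returns to $D$ at a time in $(0,N+1]$.
Otherwise there would be points $z_k\rightarrow p$ of the slice and times
$t_k\in(0,N+1]$ such that the points $\phi^{t_k}(z_k)$ lie in the slice and tend to $p$.
The $t_k$ are bounded away from zero, because the flow is a translation in the chart, so
a subsequence would give a closed orbit through $p$. For such a small $D$, the first
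return time $\tau:D\rightarrow(N,\infty]$ is well defined. It is a Borel function,
because $\{\tau<a\}=D\cap\Phi((-a,0)\times D)$ is open in $D$.

Countably many of the open sets $S$ cover all points that are not on closed orbits, and
hence almost all of $V$. We number them $S_1,S_2,\dots$ and write $D_i,\Phi_i,\tau_i$ for
the corresponding data. The sets
$$A_i:=S_i\setminus(S_1\cup\dots\cup S_{i-1})$$
are invariant, pairwise disjoint, and cover almost all of $V$. We put $E_i:=D_i\cap A_i$.

\smallskip
\emph{Step 2: disjoint flow boxes.}
Let $U_i=\Phi_i((0,\infty)\times D_i)$. The set $S_i$ is the increasing union of the sets
$\phi^{-k}(U_i)$, $k\geq0$, all of which have the same finite volume. So $S_i\setminus
U_i$ has measure zero, that is, almost every point of $S_i$ has visited $D_i$ in the
past. By considering the most recent visit, we see that $\Phi_i$ maps
\begin{equation}\label{tower}
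\{(t,z)\,|\,z\in E_i,\ 0\leq t<\tau_i(z)\}
\end{equation}
injectively onto a subset of full measure in $A_i$. Hence
$$\vol(V,\alpha)=\sum_i\int_{E_i}\tau_i\,\omega^n,$$
and in particular $\tau_i$ is finite almost everywhere on $E_i$. For integers $m\geq N$
let $E_{i,m}:=\{z\in E_i\,|\,m<\tau_i(z)\leq m+1\}$. On this set
$m-1\geq\frac{N-1}{N+1}\,\tau_i$, and therefore
\begin{equation}\label{most}
\sum_{i,m}(m-1)\,|E_{i,m}|>(1-\delta)\vol(V,\alpha).
\end{equation}
This strict inequality persists if we keep only finitely many suitable pairs $(i,m)$ and
replace each $E_{i,m}$ by a sufficiently large compact subset $K_{i,m}$.

The set $[0,m]\times K_{i,m}$ is contained in (\ref{tower}). So the maps $\Phi_i$ together
are injective on the disjoint union of the finitely many compact sets $[0,m]\times
K_{i,m}$. A local diffeomorphism that is injective on a compact set is injective on a
neighbourhood of it. Thus there are open sets $O_{i,m}\subset D_i$ containing $K_{i,m}$
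such that the maps $\Phi_i$ embed the boxes $[0,m]\times O_{i,m}$ with pairwise disjoint
images.

\smallskip
\emph{Step 3: from boxes to tubes.}
By Vitali's covering theorem, $O_{i,m}$ is, up to a set of measure zero, a countable
union of pairwise disjoint closed balls contained in it. We keep finitely many of these
balls, enough for (\ref{most}) to hold with $E_{i,m}$ replaced by their union. For each
chosen ball $B_r(c)\subset O_{i,m}$ we define
$$\Theta:[0,m-1]\times B_r\rightarrow[0,m]\times B_r(c),\qquad
\Theta(t,z)=\Big(t+\frac12-\frac12\,\omega(c,z),\ c+z\Big).$$
The first component lies in $[0,m]$ because $|\omega(c,z)|\leq|c|\,r\leq1$. Since
$\lambda_z=\frac12\omega(z,\cdot)$, we have $\Theta^*\alpha_0=\alpha_0$. Hence
$\Phi_i\circ\Theta$ defines a tube of length $m-1\geq L$ and volume $(m-1)|B_r(c)|$.
These tubes are pairwise disjoint, and their total volume exceeds
$(1-\delta)\vol(V,\alpha)$.
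\end{proof}

\section{Small contact volume and large systolic ratio}
We first combine the two lemmas, and then choose a contact form to which the result
applies.

\begin{prop}\label{collapse}
Let $\alpha$ be an aperiodic contact form on a closed manifold $V$, and let
$T,\epsilon>0$. Then there is a smooth function $H:V\rightarrow[1,\infty)$ such that
\begin{enumerate}[label=\textrm{(c\arabic*)}]
\item\label{c1} $\vol(V,\alpha/H)<\epsilon$;
\item\label{c2} $\alpha$ and $\alpha/H$ have the same closed Reeb orbits of period at
most $T$, and the two forms coincide near these orbits.
\end{enumerate}
\end{prop}

\begin{proof}
Pick $\delta\in(0,1)$ with $3\delta\,\vol(V,\alpha)<\epsilon$, let $M$ be the constant of
Lemma \ref{plug}, and pick $L>MT$. Lemma \ref{towers} provides finitely many disjoint
tubes of length at least $L$. Let $H$ be the function of Lemma \ref{plug} on each of
them, and let $H=1$ elsewhere. By \ref{p1}, $H$ is smooth.

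With respect to $\alpha/H$, the complement of the tubes has volume less than
$\delta\,\vol(V,\alpha)$, and by \ref{p2} the tubes have total volume at most
$2\delta\,\vol(V,\alpha)$. This proves \ref{c1}.

A closed orbit that meets a tube has period at least $L>T$ if it is an orbit of
$R_\alpha$, and at least $L/M>T$ by \ref{p3} if it is an orbit of $R_{\alpha/H}$. So for
both forms, the closed orbits of period at most $T$ lie in the open complement of the
tubes, where the forms agree. This proves \ref{c2}.
\end{proof}

Aperiodicity is also necessary in this proposition. Indeed, \ref{c1} and \ref{c2} force
the closed orbits of period at most $T$ to fill a set of volume less than $\epsilon$.

A closed Reeb orbit is \emph{nondegenerate} if $1$ is not an eigenvalue of its linearized
return map. A contact form is nondegenerate if all its closed orbits, including multiple
covers, are nondegenerate. We use the following standard transversality result, see for
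instance the appendix of \cite{ABW}.

\begin{thm}\label{generic}
On a closed contact manifold $(V,\xi)$, the nondegenerate contact forms are
$C^\infty$-dense among all contact forms on $(V,\xi)$.
\end{thm}

\begin{lem}\label{start}
Every closed co-orientable contact manifold $(V,\xi)$ of dimension at least three has an
aperiodic contact form with at least one closed Reeb orbit.
\end{lem}

\begin{proof}
A nondegenerate contact form has finitely many closed orbits below any given period.
Otherwise they would accumulate on a closed orbit, possibly multiply covered, whose
return map has a non-isolated fixed point. So the closed orbits form a countable union of
circles, which has measure zero as $\dim V\geq3$. Thus nondegenerate forms are aperiodic.

It remains to secure a closed orbit, which is needed only to make $\rho$ finite. The
boundary of an irrational ellipsoid gives a contact form on the standard sphere
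$(S^{2n+1},\xi_{\rm st})$ with a nondegenerate closed orbit $\gamma$. The complement of a
point in this sphere is contactomorphic to $(\R^{2n+1},\ker\alpha_0)$
\cite[Proposition 2.1.8]{Geiges}, and the contact dilations $(t,z)\mapsto(a^2t,az)$
shrink any compact set into a given neighbourhood of the origin. Hence a neighbourhood of
$\gamma$ admits a contact embedding into a Darboux chart of $(V,\xi)$. We transplant the
ellipsoid form by this embedding and extend it, from a smaller tubular neighbourhood of
$\gamma$, to a contact form on $(V,\xi)$. By the implicit function theorem, the
nondegenerate orbit $\gamma$ persists under small perturbations of this form. By Theorem
\ref{generic}, some such perturbation is nondegenerate.
\end{proof}

The main theorem now follows.

\begin{thm}\label{main}
Let $\xi$ be a co-orientable contact structure on a closed manifold $V$ of dimension
$2n+1\geq3$. For every $C>0$ there is a contact form $\beta$ with $\ker\beta=\xi$ that has
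a closed Reeb orbit and satisfies
$$\rho(V,\beta)\geq C.$$
\end{thm}

\begin{proof}
Let $\alpha$ be given by Lemma \ref{start}. We apply Proposition \ref{collapse} with
$T=\Tmin(V,\alpha)$ and $\epsilon=T^{n+1}/C$, and put $\beta:=\alpha/H$. Then
$\ker\beta=\xi$. By \ref{c2}, $\beta$ has a closed orbit and $\Tmin(V,\beta)=T$. By
\ref{c1},
\[
\rho(V,\beta)=\frac{T^{n+1}}{\vol(V,\beta)}>\frac{T^{n+1}}{\epsilon}=C.\qedhere
\]
\end{proof}

\end{document}
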